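\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Bhat{\widehat{\mathcal B}}
\newcommand\Phat{\widehat{\mathcal P}}
\newcommand\FT{\mathrm{FT}}
\newcommand\FThat{\widehat{\FT}}
\newcommand\Lhat{\widehat L}
\newcommand\Chat{\widehat{\mathbb C}}
\newcommand\chat{\hat c}
\newcommand\zhat{\widehat z}
\newcommand\nuhat{\widehat\nu}
\newcommand\lamhat{\widehat\lambda}
\newcommand\Li{\operatorname{Li}}
\newcommand\Log{\operatorname{Log}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pr{\mathrm{pr}}
\newcommand\im{\operatorname{im}}

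\begin{document}

\title{A Short Proof of the Dilogarithm Formula\\
for the Cheeger-Chern-Simons Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Goette and Zickert that the extended
  Rogers dilogarithm computes the Cheeger-Chern-Simons class of~$SL(2,\C)$
  in~$\C/4\pi^2\Z$, and that the extended Bloch group is isomorphic
  to~$H_3(SL(2,\C^\delta))$.
  The proof uses Stokes' theorem and basic homological algebra.
  It needs no earlier dilogarithm formula and no prior knowledge
  of~$H_3(SL(2,\C^\delta))$.
\end{abstract}

\maketitle

\section*{Introduction}
Let~$G=SL(2,\C)$, write~$G^\delta$ for the underlying discrete group,
and put~$\Z(2)=4\pi^2\Z$.
A flat $G$-bundle over a closed oriented $3$-manifold~$M$ is topologically
trivial. If~$A$ is its connection form in some trivialization, then
\begin{equation}\label{CSInt}
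  \frac12\int_M\tr\Bigl(A\wedge dA+\frac23\,A\wedge A\wedge A\Bigr)\in\C/\Z(2)
\end{equation}
depends only on the image of~$[M]$ in~$H_3(BG^\delta)=H_3(G^\delta)$.
All homology classes arise in this way, and the resulting
homomorphism~$\chat_2\colon H_3(G^\delta)\to\C/\Z(2)$ is the
Cheeger-Chern-Simons class, see~\cite{CS} and~\cite{GTZ}, Section~2.

Dupont~\cite{Du} expressed~$\chat_2$ by a dilogarithm modulo~$\pi^2\Q$,
and Neumann~\cite{N} introduced the extended Bloch group to obtain a formula
modulo~$\pi^2\Z$.
Dupont and Zickert~\cite{DZ} used configurations of vectors in~$\C^2$
to define a map~$\lamhat\colon H_3(G^\delta)\to\Bhat(\C)$,
and reached~$2\pi^2\Z$.
Finally, Goette and Zickert~\cite{GZ} showed that the extended Rogers
dilogarithm~$\Lhat$ is well defined modulo~$\Z(2)$, that
	$$\chat_2=\Lhat\circ\lamhat\;,$$
and that~$\lamhat$ is an isomorphism.

In~\cite{GZ}, the formula is deduced from the main theorem of~\cite{DZ},
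which builds on~\cite{Du}, and from the divisibility of~$H_3(G^\delta)$.
The isomorphism requires in addition a study of relations in the extended
pre-Bloch group, the Bloch-Wigner exact sequence~\cite{DS},
and the values of~$\chat_2$ on torsion classes.
There are also gauge theoretic proofs of dilogarithm formulas on triangulated
$3$-manifolds.
March\'e~\cite{M} constructs flat connections on truncated tetrahedra
cell by cell and computes the variation of their Chern-Simons integrals.
Freed and Neitzke~\cite{FN} use spectral networks to pass to abelian
Chern-Simons theory.
These arguments concern the formula, not the isomorphism.

Here we prove both statements from the definitions,
and independently of each other.
For the formula, we adjoin the first column of a variable element of~$G$
to a fixed configuration of vectors.
Four short identities then lead from the invariant $3$-form on~$G$
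to~$\Lhat$, the last of them being the five term relation.
Real part, imaginary part and torsion are all treated at once.
For the isomorphism, we enlarge~$G$ by the logarithmic rescalings of the
individual vectors.
The orbits then give the defining presentation of the extended pre-Bloch group,
and the higher homology groups of the stabilizers are $\Q$-vector spaces.
So there is no torsion to keep track of here either.

Several ingredients are taken from earlier work.
The map~\eqref{ZhatDef} and the identity~\eqref{MuEq} appear in~\cite{DZ},
Section~3, and our coordinates on~$\Chat$ are those of~\cite{Z}.
The method of Section~\ref{CCSSect} is \v Cech-de~Rham descent;
for its use in constructing cocycles for Chern classes,
see~\cite{BM} and~\cite{Go}.
Its first step treats the $3$-form as a Godbillon-Vey form,
as for the Bott-Thurston cocycle~\cite{Bo}.
The spectral sequence of Section~\ref{HomSect} is a variant of the one used
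for the Bloch-Wigner sequence in~\cite{DS}.

Section~\ref{ConfSect} describes the extended Bloch group and~$\lamhat$
in terms of configurations, and Section~\ref{RogersSect} establishes the
properties of~$\Lhat$ that we need.
The formula is proved in Section~\ref{CCSSect},
and the isomorphism in Section~\ref{HomSect}.

\begin{rem}
  As in~\cite{GZ}, the group~$\Bhat(\C)$ is Neumann's more extended Bloch
  group, without transfer relation.
  The sign in~\eqref{CSInt} is the one for which the imaginary part
  of~$\chat_2$ is the hyperbolic volume, in agreement with~\cite{N},
  \cite{GZ} and~\cite{GTZ}.
  Exterior powers of~$\C$ are taken over~$\Z$.
  The general facts on group homology that we use can be found in~\cite{Br}.
\end{rem}

\section{Configurations and the Extended Bloch Group}\label{ConfSect}
We begin with the definitions. The map~$(u,w)\mapsto z=e^u$ makes
	$$\Chat=\bigl\{\,(u,w)\in\C^2\bigm|e^u+e^w=1\,\bigr\}$$
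a covering of~$\C\setminus\{0,1\}$.
The point called~$(z;2p,2q)$ in~\cite{GZ}
is~$(\Log z+2\pi ip,\,\Log(1-z)-2\pi iq)$. Put
\begin{equation}\label{FTdef}
  \FT=\biggl\{\,\biggl(x,y,\frac yx,\frac{y(1-x)}{x(1-y)},\frac{1-x}{1-y}\biggr)
  \biggm|x\ne y\in\C\setminus\{0,1\}\,\biggr\}\;,
\end{equation}
and let~$\FT^+$ be the subset where all five entries have positive imaginary
part. Then~$\FThat$ is the component of the preimage of~$\FT$ in~$\Chat^5$
containing the lift of~$\FT^+$ by principal logarithms.

\begin{Definition}
  The {\em extended pre-Bloch group\/}~$\Phat(\C)$ is~$\Z[\Chat]$ modulo the
  relations~$\sum_i(-1)^i[\zhat_i]=0$
  for~$(\zhat_0,\dots,\zhat_4)\in\FThat$.
  The {\em extended Bloch group\/}~$\Bhat(\C)$ is the kernel of
	$$\nuhat\colon\Phat(\C)\to\Lambda^2\C\;,\qquad
	\nuhat[u,w]=-u\wedge w\;.$$
\end{Definition}

That~$\nuhat$ respects the relations will be clear from~\eqref{MuEq} below.

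Put~$V=\C^2\setminus\{0\}$.
Let~$X_n$ be the manifold of
{\em configurations\/}~$\xi=(v_0,\dots,v_n;(l_{ij})_{i<j})$,
where~$v_i\in V$ and~$l_{ij}\in\C$ satisfy
	$$e^{l_{ij}}=\det(v_i,v_j)\;.$$
The face map~$\partial_i$ omits~$v_i$ and the logarithms involving it.
We write~$\partial=\sum(-1)^i\partial_i$ for the boundary of~$\Z[X_*]$,
and~$\delta=\sum(-1)^i\partial_i^*$ for the coboundary on functions and forms.
More generally, given a map of sets~$W\to V$, let~$X_n(W)$ be the set of
configurations together with a lift of each~$v_i$ to~$W$.

\begin{Lemma}\label{ConeLemma}
  If the image of~$W$ meets infinitely many lines through the origin,
  then~$\Z[X_*(W)]$ is a resolution of~$\Z$.
\end{Lemma}

\begin{proof}
  Let~$c$ be a cycle of the augmented complex.
  Choose an element of~$W$ whose image is not proportional to any vector
  occurring in~$c$.
  Put it in front of each configuration in~$c$, using principal logarithms for
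  the new determinants. The resulting chain has boundary~$c$.
\end{proof}

The group~$\Gamma_n=G\times\C^{n+1}$ acts on~$X_n$ by
	$$(g,t_0,\dots,t_n)\cdot(v_i;l_{ij})
	=(e^{t_i}gv_i;\,l_{ij}+t_i+t_j)\;.$$
This is compatible with the face maps if~$\partial_i$ also omits~$t_i$.
On~$X_3$, we have the $\Gamma_3$-invariant map
\begin{equation}\label{ZhatDef}
  \zhat=(u,w)=(l_{03}+l_{12}-l_{02}-l_{13},\;l_{01}+l_{23}-l_{02}-l_{13})\;.
\end{equation}

\begin{Lemma}\label{OrbitLemma}
  The action of~$\Gamma_n$ is transitive for~$n\le2$ and free for~$n\ge2$.
  The map~$\zhat$ induces a bijection~$X_3/\Gamma_3\to\Chat$,
  and~$(\zhat\circ\partial_0,\dots,\zhat\circ\partial_4)$ maps~$X_4$
  onto~$\FThat$. Hence
	$$H_3\bigl(\Z[X_*/\Gamma_*]\bigr)=\Phat(\C)\;.$$
\end{Lemma}

\begin{proof}
  Transitivity is clear for~$n\le1$.
  For~$n\ge2$, there is a unique rescaling~$t$ which makes~$l_{n-2,n}$ and all
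  logarithms involving~$v_{n-1}$ vanish.
  A unique~$g$ then moves the last three vectors to~$(1,0)$, $(1,1)$, $(0,1)$,
  and each of the others takes the form~$(z,z-1)$.
  So the action is free, and these normal forms represent the orbits.

  For~$n=2$ there is only one normal form.
  For~$n=3$, a normal form consists of~$v_0=(z,z-1)$ and arbitrary
  logarithms~$u=l_{03}$ of~$z$ and~$w=l_{01}$ of~$1-z$,
  that is, of a point of~$\Chat$.

  For~$n=4$, it consists of~$v_0=(y,y-1)$, $v_1=(x,x-1)$ and arbitrary
  logarithms
	$$l_{14},\ l_{04},\ l_{12},\ l_{02},\ l_{01}
	\qquad\text{of}\qquad x,\ y,\ 1-x,\ 1-y,\ x-y\;.$$
  The values of~$e^u$ on its faces form the tuple in~\eqref{FTdef}.
  Thus the normal forms are a covering space of~$\FT$.
  It is connected, since a small loop around the zero set of one of the five
  linear functions changes its logarithm by~$2\pi i$ and preserves the others.
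  By path lifting, its image in~$\Chat^5$ is a component of the preimage
  of~$\FT$.
  For~$0<y<x<1$ we can take all logarithms real.
  Moving to~$(x+i\varepsilon^2,y+i\varepsilon)$ with small~$\varepsilon>0$,
  we reach a point of~$\FT^+$ with principal logarithms.
  So this component is~$\FThat$.

  The last claim follows, as~$\partial\colon\Z[X_3/\Gamma_3]\to
  \Z[X_2/\Gamma_2]=\Z$ is zero.
\end{proof}

Both~$\lamhat$ and~$\chat_2$ come from the following standard construction.
Call an augmented complex~$C$ of $G$-modules {\em $2$-acyclic\/}
if~$C_3\to C_2\to C_1\to C_0\to\Z\to0$ is exact.
If~$Z_3$ denotes its $3$-cycles, then
	$$\overline C=(0\to C_3/Z_3\to C_2\to C_1\to C_0)$$
is a resolution of~$\Z$.
So any free $\Z[G]$-resolution~$F$ of~$\Z$ maps to~$\overline C$,
uniquely up to homotopy.
A $G$-invariant homomorphism~$\varphi$ from~$C_3$ to an abelian group~$R$
that vanishes on~$Z_3$ therefore induces
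	$$\varphi_*\colon H_3(G^\delta)=H_3(F_G)\longrightarrow
	H_3(\overline C_G)\longrightarrow R\;.$$
For an equivariant map~$f\colon C'\to C$ of $2$-acyclic augmented complexes
and a $G$-invariant homomorphism~$\eta\colon C_2\to R$, the construction gives
\begin{equation}\label{Formal}
  (\varphi\circ f)_*=\varphi_*\qquad\text{and}\qquad(\eta\circ\partial)_*=0\;.
\end{equation}

By Lemmas~\ref{ConeLemma} and~\ref{OrbitLemma},
this applies to~$\zhat\colon\Z[X_3]\to\Phat(\C)$, and we put
	$$\lamhat=\zhat_*\colon H_3(G^\delta)\longrightarrow\Phat(\C)\;.$$
This is the map of~\cite{DZ} and~\cite{GZ}.
There, $F$ is spanned by the tuples~$(g_0,\dots,g_n)$ for which the
vectors~$g_iv$ are pairwise independent, with~$v\in V$ fixed,
and such a tuple is sent to~$(g_0v,\dots,g_nv)$ with principal logarithms.

\section{The Differential of the Rogers Dilogarithm}\label{RogersSect}
Let~$\Li_2(z)=-\int_0^z\Log(1-t)\,\frac{dt}t$ on~$\C\setminus[1,\infty)$.
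In our coordinates, the extended Rogers dilogarithm of~\cite{GZ} reads
\begin{equation}\label{LhatDef}
  \Lhat(u,w)=\Li_2(z)+u\Log(1-z)-\frac{uw}2-\frac{\pi^2}6\;,\qquad z=e^u\;.
\end{equation}
We also write~$\Lhat$ for the function~$\Lhat\circ\zhat$ on~$X_3$.

Define~$\mu\colon X_2\to\Lambda^2\C$ by
	$$\mu=l_{01}\wedge l_{12}+l_{12}\wedge l_{02}+l_{02}\wedge l_{01}
	=(l_{01}-l_{02})\wedge(l_{12}-l_{02})\;.$$
On~$X_3$, we have
\begin{equation}\label{MuEq}
  u\wedge w=\delta\mu\;.
\end{equation}
Indeed, $u\wedge w=a\wedge b+b\wedge c+c\wedge a$
with~$a=l_{03}+l_{12}$, $b=l_{01}+l_{23}$ and~$c=l_{02}+l_{13}$.
Each of the twelve resulting terms involves two edges of a common face,
and sorting them by faces gives~$\delta\mu$.
This computation is valid for any alternating biadditive pairing.
Let~$\alpha$ be the $1$-form on~$X_2$ obtained from~$\mu$ by
replacing each~$l\wedge l'$ with~$\frac12(l\,dl'-l'\,dl)$.

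\begin{Lemma}\label{RogersLemma}
  Formula~\eqref{LhatDef} defines a holomorphic
  map~$\Lhat\colon\Chat\to\C/\Z(2)$, and
	$$d\Lhat=\delta\alpha\quad\text{on }X_3\;,\qquad
	\delta\Lhat=0\quad\text{on }X_4\;.$$
  In particular, $\Lhat$ induces a homomorphism~$\Phat(\C)\to\C/\Z(2)$.
\end{Lemma}

\begin{proof}
  Across the cut~$(1,\infty)$, the functions~$\Li_2(z)$ and~$\Log(1-z)$ jump
  by~$2\pi i\Log z$ and~$-2\pi i$.
  So~\eqref{LhatDef} jumps by~$2\pi i(\Log z-u)\in\Z(2)$,
  which proves the first claim.
  From~$d\Li_2(z)=-\Log(1-z)\,du$ and the computation for~\eqref{MuEq} we get
	$$d\Lhat=\tfrac12(u\,dw-w\,du)=\delta\alpha\;.$$
  Hence~$d\delta\Lhat=\delta\delta\alpha=0$.
  Since~$\delta\Lhat$ is $\Gamma_4$-invariant and the space of normal forms is
  connected, $\delta\Lhat$ is constant.
  To find its value, take~$0<y<x<1$ with real logarithms and let~$y\to x$.
  The first two terms cancel in the limit,
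  and each of the other three tends to~$\Li_2(1)-\pi^2/6=0$.
\end{proof}

\section{The Formula for the Cheeger-Chern-Simons Class}\label{CCSSect}
Write the Maurer-Cartan form of~$G$ as
	$$\theta=g^{-1}dg=\begin{pmatrix}h&\theta_+\\\theta_-&-h\end{pmatrix}\;.$$
Since~$d\theta=-\theta\wedge\theta$, we have~$dh=-\theta_+\wedge\theta_-$,
and the Chern-Simons form of~$\theta$ is
	$$\omega=-\tfrac16\tr(\theta\wedge\theta\wedge\theta)
	=-h\wedge\theta_+\wedge\theta_-=h\wedge dh\;.$$
The group~$G$ deformation retracts to~$SU(2)=S^3$,
and~$\int_{SU(2)}\omega=\pm4\pi^2$.
So the complex~$S$ of smooth singular chains on~$G$, with~$G$ acting by left
translation, is $2$-acyclic.
Integration gives an invariant homomorphism~$\omega\colon S_3\to\C/\Z(2)$
that vanishes on cycles, and~\eqref{CSInt} says that
\begin{equation}\label{ChatEq}
  \chat_2=\omega_*\;.
\end{equation}
Indeed, a trivialization of the flat bundle with
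holonomy~$\rho\colon\pi_1M\to G$ is a $\rho$-equivariant
map~$f\colon\widetilde M\to G$, and~$A=f^*\theta$.
Triangulate~$M$ smoothly.
The simplicial chains of~$\widetilde M$ form a free $\Z[\pi_1M]$-complex.
Its two maps to the resolution~$\overline S$, by~$f$ and through~$F$,
are therefore equivariantly homotopic.
Thus~$\int_Mf^*\omega=\omega_*(\rho_*[M])$.

Let~$s\colon G\to V$ be the first column.
For a smooth simplex~$\sigma\colon\Delta^p\to G$, let~$W_\sigma$ be the set of
pairs~$(v,\ell)$, where~$v\in V$ and~$\ell\colon\Delta^p\to\C$ is a smooth
logarithm of~$\det(s\circ\sigma,v)$.
Given~$\xi\in X_q(W_\sigma)$, we put the moving vector~$s\circ\sigma$ in front
of the fixed vectors~$v_0,\dots,v_q$, with the new
logarithms~$\ell_0,\dots,\ell_q$.
This defines a smooth map~$(s,\xi)\colon\Delta^p\to X_{q+1}$.
For~$q=0,1,2$, define a $(2-q)$-form~$\eta_q(\xi)$ on~$\Delta^p$ by
	$$\eta_0(\xi)=\sigma^*h\wedge d\ell_0\;,\qquad
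	\eta_1(\xi)=(s,\xi)^*\alpha\;,\qquad
	\eta_2(\xi)=-\Lhat(s,\xi)\;.$$
The function~$\eta_2(\xi)$ takes values in~$\C/\Z(2)$.
As before, $\delta\eta_q(\xi)=\sum(-1)^i\eta_q(\partial_i\xi)$.

\begin{Lemma}\label{DescentLemma}
  For~$\xi\in X_q(W_\sigma)$ with~$q=0,1,2,3$ respectively, we have
	$$d\eta_0=\sigma^*\omega\;,\qquad
	d\eta_1+\delta\eta_0=0\;,\qquad
	d\eta_2-\delta\eta_1=0\;,\qquad
	\delta\eta_2=-\Lhat(\xi)\;.$$
\end{Lemma}

\begin{proof}
  We omit~$\sigma^*$.
  If~$s'$ is the second column of~$g$, then~$ds=h\,s+\theta_-\,s'$, so
	$$d\ell_i=h+\frac{\det(s',v_i)}{\det(s,v_i)}\;\theta_-\;.$$
  As~$dh\wedge\theta_-=0$,
  this gives~$d\eta_0=dh\wedge d\ell_0=dh\wedge h=\omega$.
  It also gives~$(h-d\ell_0)\wedge(d\ell_1-d\ell_0)=0$, hence
	$$\delta\eta_0=h\wedge(d\ell_1-d\ell_0)=d\ell_0\wedge d\ell_1\;.$$
  On the other hand, the logarithm of~$\det(v_0,v_1)$ is constant,
  so~$d\eta_1=d\ell_1\wedge d\ell_0$ by the definition of~$\alpha$.

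  The last two identities are Lemma~\ref{RogersLemma}, pulled back
  by~$(s,\xi)$. Since the face~$\partial_0(s,\xi)=\xi$ is constant,
	$$d\eta_2=-(s,\xi)^*\delta\alpha=\delta\eta_1
	\qquad\text{and}\qquad
	0=(\delta\Lhat)(s,\xi)=\Lhat(\xi)+\delta\eta_2\;.$$
\end{proof}

\begin{Theorem}[cf.~\cite{GZ}, Theorem~4.1]\label{MainThm}
  As homomorphisms~$H_3(G^\delta)\to\C/\Z(2)$,
	$$\chat_2=\Lhat\circ\lamhat\;.$$
\end{Theorem}

\begin{proof}
  Consider the double complex
	$$K_{p,q}=\bigoplus_{\sigma\colon\Delta^p\to G}\Z[X_q(W_\sigma)]\;,
	\qquad D=\partial'+(-1)^p\partial''\;.$$
  Here~$\partial'$ is the alternating sum of the restrictions of~$\sigma$ and
  the~$\ell_i$ to the faces of~$\Delta^p$,
  and~$\partial''$ is the boundary of configurations.
  The group~$G$ acts on~$\sigma$ and on the vectors, leaving all logarithms
  unchanged.
  The total complex has two equivariant projections
	$$S\xleftarrow{\ \pr_1\ }K\xrightarrow{\ \pr_2\ }\Z[X_*]\;.$$
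  The first sends~$(\sigma,\xi)$ to~$\sigma$ if~$q=0$, the second sends it to
  the underlying configuration if~$p=0$, and both are zero otherwise.

  The set~$W_\sigma$ is empty unless~$\sigma$ maps into one of the open
  sets~$U_v=\{\,g\mid\det(s(g),v)\ne0\,\}$, which cover~$G$.
  If~$\sigma$ maps into~$U_v$, then the same holds for all nearby~$v$ by
  compactness, and logarithms exist because~$\Delta^p$ is simply connected.
  So Lemma~\ref{ConeLemma} applies to~$W_\sigma$.
  Hence~$\pr_1$ is a quasi-isomorphism onto the subcomplex of chains
  subordinate to the cover~$(U_v)$, which has the same homology as~$S$.
  In particular, $K$ is $2$-acyclic.

  Define~$\eta\colon K_2\to\C/\Z(2)$
  by~$\eta(\sigma,\xi)=\int_{\Delta^p}\eta_q(\xi)$ for~$p+q=2$.
  It is $G$-invariant, since it involves only~$h$ and the logarithms.
  By Stokes' theorem, the four identities of Lemma~\ref{DescentLemma}
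  evaluate~$\eta\circ D$ on~$K_{3,0}$, $K_{2,1}$, $K_{1,2}$ and~$K_{0,3}$,
  with the result
	$$\eta\circ D=\omega\circ\pr_1-\Lhat\circ\pr_2\;.$$
  Now~\eqref{Formal} and~\eqref{ChatEq}
  give~$\chat_2=\omega_*=\Lhat\circ\zhat_*=\Lhat\circ\lamhat$.
\end{proof}

\section{The Extended Bloch Group
\texorpdfstring{and~$H_3(SL(2,\C^\delta))$}{and Group Homology}}\label{HomSect}
In this section, all groups are discrete.
Let~$B_{p,q}=\Z[\Gamma_p^q\times X_p]$ be the bar complex of~$\Gamma_p$ with
coefficients in~$\Z[X_p]$. Its boundary is
\begin{multline*}
  \partial''[\gamma_1|\cdots|\gamma_q]\xi=[\gamma_2|\cdots|\gamma_q]\xi
  +\sum_{k=1}^{q-1}(-1)^k
	[\gamma_1|\cdots|\gamma_k\gamma_{k+1}|\cdots|\gamma_q]\xi\\
  +(-1)^q[\gamma_1|\cdots|\gamma_{q-1}]\gamma_q\xi\;.
\end{multline*}
The face maps of~$X_p$ and~$\Gamma_p$ define a second boundary~$\partial'$.
Let~$B$ be the total complex, with~$D=\partial'+(-1)^p\partial''$.
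The column~$p=0$ projects to the bar complex of~$G$,
and the row~$q=0$ to~$\Z[X_*/\Gamma_*]$.
Extended by zero, both projections are chain maps on~$B$.

\begin{Lemma}\label{BarLemma}
  The first projection induces an isomorphism~$H_*(B)\cong H_*(G^\delta)$.
  Under this isomorphism, the second induces~$\lamhat$ in degree~$3$.
\end{Lemma}

\begin{proof}
  A generator of~$B_{p,q}$ consists of~$q$ elements of~$G$ and a configuration
  with~$q$ complex numbers attached to each vector.
  So~$B_{*,q}=\Z[G^q]\otimes\Z[X_*(V\times\C^q)]$,
  and Lemma~\ref{ConeLemma} gives the first claim.
  The generators for which all these numbers vanish span the
  subcomplex~$(\Z[X_*]\otimes F)_G$, where~$F$ is the bar resolution of~$G$.
  On it, the two projections come from the maps of the free
  resolution~$\Z[X_*]\otimes F$ to its two factors.
  The second claim is thus the definition of~$\lamhat$.
\end{proof}

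We obtain a spectral
sequence~$E^1_{p,q}=H_q(\Gamma_p,\Z[X_p])\Rightarrow H_{p+q}(G^\delta)$
with~$E^2_{3,0}=\Phat(\C)$ and edge homomorphism~$\lamhat$.
Recall that~$H_q(\C)=\Lambda^q\C$, which is a $\Q$-vector space for~$q>0$.
In degree~$2$, the element~$a\wedge b$ is represented by~$[a|b]-[b|a]$.

\begin{Lemma}\label{E2Lemma}
  Let~$q>0$.
  For~$p\le1$, the coordinate~$t_0\colon\Gamma_p\to\C$ induces an
  isomorphism~$E^1_{p,q}\cong\Lambda^q\C$.
  We have~$E^2_{p,q}=E^1_{p,q}$ if~$p\le1$ and~$q$ is even,
  and~$E^2_{p,q}=0$ otherwise.
\end{Lemma}

\begin{proof}
  By Lemma~\ref{OrbitLemma} and Shapiro's lemma, $E^1_{p,q}$ vanishes
  for~$p\ge2$, and is the homology of a stabilizer for~$p\le1$.
  For~$p=1$, an element of the stabilizer satisfies~$t_1=-t_0$,
  and~$t_0$ maps the stabilizer isomorphically to~$\C$.

  For~$p=0$, the coordinate~$t_0$ maps the stabilizer of~$(1,0)$ onto~$\C$.
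  The kernel is the group~$U\cong\C$ of upper unipotent matrices,
  on which~$t_0$ acts by~$e^{-2t_0}$.
  An element with~$e^{-2t_0}=2$ acts on~$H_j(U)=\Lambda^j\C$ by~$2^j$.
  Being central in~$\C$, it acts trivially on~$H_i(\C,H_j(U))$.
  For~$j>0$, these $\Q$-vector spaces therefore vanish.
  By the Hochschild-Serre spectral sequence, $t_0$ again induces an isomorphism
  in homology.

  Finally, $t_1=-t_0$ shows that~$d^1\colon E^1_{1,q}\to E^1_{0,q}$ is
  multiplication by~$(-1)^q-1$.
  This is zero for even~$q$ and bijective for odd~$q$.
\end{proof}

\begin{Theorem}[cf.~\cite{GZ}, Corollary~4.2]\label{IsoThm}
  The map~$\lamhat$ is an isomorphism of~$H_3(G^\delta)$ onto~$\Bhat(\C)$.
\end{Theorem}

\begin{proof}
  By Lemma~\ref{E2Lemma}, we have~$E^2_{0,3}=E^2_{2,1}=E^2_{1,1}=0$.
  So~$\ker\lamhat=E^\infty_{1,2}$ is a quotient of~$E^1_{1,2}=\Lambda^2\C$,
  and~$\im\lamhat$ is the kernel of
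	$$d^3\colon\Phat(\C)=E^3_{3,0}\longrightarrow E^3_{0,2}=\Lambda^2\C\;.$$

  To prove injectivity, define a map~$r$ on~$B_{p,q}$ by reversing the order of
  the indices~$0,\dots,p$ in~$X_p$ and~$\Gamma_p$, adding~$\pi i$ to every
  logarithm, and multiplying by~$(-1)^{p(p+1)/2}$.
  It commutes with~$\partial'$ and~$\partial''$.
  It is the identity for~$p=0$, so it induces the identity on~$H_*(B)$ by
  Lemma~\ref{BarLemma}.
  On~$E^1_{1,2}$ it acts by~$-1$, because the sign is~$-1$
  and~$t_0\mapsto t_1=-t_0$ acts trivially on~$\Lambda^2\C$.
  Hence~$\ker\lamhat$ is annihilated by~$2$.
  As a quotient of a $\Q$-vector space, it must be zero.

  To determine the image, we show that~$\nuhat=2d^3$.
  Write~$\gamma=(g,t)$ and~$\gamma'=(g',t')$,
  and extend~$\mu$ to a homomorphism~$m\colon B_2\to\Lambda^2\C$ by
  \begin{align*}
    m(\xi)&=\mu(\xi)&&\text{on }B_{2,0}\;,\\
    m([\gamma]\xi)&=l_{01}\wedge(t_1-t_0)+t_0\wedge t_1&&\text{on }B_{1,1}\;,\\
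    m([\gamma|\gamma']\xi)&=t'_0\wedge t_0&&\text{on }B_{0,2}\;.
  \end{align*}
  On~$B_{3,0}$, we have~$m\circ D=-\nuhat\circ\zhat$ by~\eqref{MuEq}.
  On the other three summands of~$B_3$, the map~$m\circ D$ vanishes.
  For~$B_{2,1}$, this follows from
  \begin{align*}
    m(\partial'[\gamma]\xi)
    &=(l_{01}-l_{02})\wedge(t_1-t_0)+(t_1-t_2)\wedge(l_{12}-l_{02})
	+(t_1-t_2)\wedge(t_1-t_0)\\
    &=\mu(\gamma\xi)-\mu(\xi)=-m(\partial''[\gamma]\xi)\;.
  \end{align*}
  For~$B_{1,2}$, the terms containing~$l_{01}$ cancel, leaving
  \begin{align*}
    m(\partial''[\gamma|\gamma']\xi)
    &=t'_0\wedge t'_1-(t_0+t'_0)\wedge(t_1+t'_1)
	+(t'_0+t'_1)\wedge(t_1-t_0)+t_0\wedge t_1\\
    &=t'_1\wedge t_1-t'_0\wedge t_0=m(\partial'[\gamma|\gamma']\xi)\;.
  \end{align*}
  For~$B_{0,3}$, it holds because a biadditive map is a $2$-cocycle.
  This cocycle takes the value~$-2\,a\wedge b$ on~$[a|b]-[b|a]$,
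  so~$m$ induces multiplication by~$-2$ on~$E^3_{0,2}=\Lambda^2\C$.

  Any~$\beta\in E^3_{3,0}$ is represented by a chain~$c\in B_3$
  with~$Dc\in B_{0,2}$, and~$d^3\beta$ is the class of~$Dc$. Therefore
	$$\nuhat(\beta)=-m(Dc)=2\,d^3\beta\;.$$
  Since~$\Lambda^2\C$ is torsion free,
  $\im\lamhat=\ker d^3=\ker\nuhat=\Bhat(\C)$.
\end{proof}

\end{document}
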